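\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fQ}{\mathcal{Q}}
\newcommand{\fU}{\mathcal{U}}
\newcommand{\fX}{\mathcal{X}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short proof of the CSP dichotomy over ZF]{A Short Proof of the CSP Compactness Dichotomy over ZF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CSP Dichotomy, Ultrafilter Lemma, cyclic polymorphism, ordinal definability}
\subjclass[2020]{Primary 03E25, Secondary 03E35, 68Q17}

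\begin{abstract}
For a finite structure $\fD$, the principle $K_\fD$ says that a structure maps homomorphically to $\fD$ as soon as all its finite substructures do. A theorem of K\'atay, T\'oth and Vidny\'anszky states that $K_\fD$ is equivalent to the Ultrafilter Lemma over ZF if $\fD$ has no cyclic polymorphism, and that all the remaining principles $K_\fD$ hold together in a model of ZF where the Ultrafilter Lemma fails.

We give a short proof. For the first statement, we read an ultrafilter off a solution of a single instance. For the second, we add Cohen reals labeled by the vertices of cycles of prime length, find a solution definable from the labeling, and average it over the rotations of the labeling. This also repairs the original argument, whose forcing model does not satisfy compactness for $2$-coloring.
\end{abstract}

\maketitle

\section{Introduction}

All structures below are relational and have finite signature. Given a finite structure $\fD$ with universe $D$, an \emph{instance of $\fD$} is a structure $\fX$ of the same signature, and a \emph{solution} of $\fX$ is a homomorphism $\fX\to\fD$. The \emph{Constraint Satisfaction Problem} (CSP) of $\fD$ asks which finite instances have solutions. By the Dichotomy Theorem of Bulatov \cite{bulatov} and Zhuk \cite{zhuk}, it is in $P$ if $\fD$ satisfies an algebraic condition $(*)_\fD$ (Definition~\ref{d:star}), and it is $NP$-complete otherwise.

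The same condition governs infinite instances when the Axiom of Choice is absent. An instance is \emph{finitely solvable} if each of its finite substructures has a solution, and $K_\fD$ is the statement that all finitely solvable instances of $\fD$ have solutions. The Ultrafilter Lemma (UL) says that each proper filter on a set is contained in an ultrafilter. Our subject is the main theorem of K\'atay, T\'oth and Vidny\'anszky \cite{ktv}.

\begin{theorem}\label{t:main}
Over ZF, UL implies $K_\fD$ for every finite structure $\fD$. Moreover:
\begin{enumerate}
\item\label{c:easy} If ZF is consistent, then it has a model in which UL fails and $K_\fD\iff(*)_\fD$ for every finite $\fD$. In particular, $K_\fD$ is strictly weaker than UL whenever $(*)_\fD$ holds.
\item\label{c:hard} ZF proves that $K_\fD\iff UL$ whenever $(*)_\fD$ fails.
\end{enumerate}
\end{theorem}

In \cite{ktv}, part \eqref{c:hard} is proved by developing a notion of reduction between templates, checking that pp-powers give such reductions, and invoking L\"auchli's theorem \cite{lauchli} that $K_{K_3}$ implies UL. Part \eqref{c:easy} is proved first in set theory with atoms and then by a limit construction on Boolean-valued names. We need none of these steps. Our only inputs are the theorem on finite algebras that \cite{ktv} also quotes (Theorem~\ref{t:algebra}) and textbook facts about Cohen forcing and ordinal definability.

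There is a second reason to give a new proof. The limit construction in \cite{ktv} has a gap, and $K_{K_2}$ is false in the ZF model built there, although $(*)_{K_2}$ holds. So part \eqref{c:easy} requires a different model.

The key idea is to pass to a limit \emph{before} symmetrizing. We first obtain one solution that is definable from a forbidden parameter. As the parameter is rotated, the value of this solution at any given point runs through a periodic sequence. It then suffices to average periodic sequences, which can be done in the ground model.

\medskip
\noindent{\sc Roadmap.} Section~\ref{s:context} states the algebraic input, discusses earlier work and outlines the argument. The whole proof is in Sections~\ref{s:hard} and~\ref{s:easy}, which treat \eqref{c:hard} and \eqref{c:easy}, respectively. Section~\ref{s:open} recalls an open problem. The Appendix, which the proof does not use, justifies the claim about the model of \cite{ktv}.

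\section{Context and proof overview}\label{s:context}

\subsection{Cyclic polymorphisms}
We identify $n$ with $\{0,\dots,n-1\}$. In a power of $\fD$, a relation holds when it holds in every coordinate. A \emph{polymorphism} of arity $n\geq1$ is a homomorphism $\phi:\fD^n\to\fD$. It is \emph{cyclic} if $n\geq 2$ and its value does not change when its arguments are rotated.

\begin{definition}\label{d:star}
The condition $(*)_\fD$ says that $\fD$ has a cyclic polymorphism of arity $p$ for each prime $p>|D|$.
\end{definition}

Barto and Kozik \cite{bk} showed that one cyclic polymorphism, of any arity, already implies $(*)_\fD$. We use the following standard form of their theorem. For an $n$-ary polymorphism $\phi$ and a map $\pi:n\to m$, let $\phi^\pi$ be the $m$-ary polymorphism $\phi^\pi(x)=\phi(x\circ\pi)$.

\begin{theorem}[\cite{bk,bop}]\label{t:algebra}
If $(*)_\fD$ fails, then one can assign to each polymorphism $\phi:\fD^n\to\fD$ a coordinate $\xi(\phi)\in n$ so that $\xi(\phi^\pi)=\pi(\xi(\phi))$ for all $\pi:n\to m$.
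\end{theorem}

Such a $\xi$ is known as a minion homomorphism to the projections; see also \cite[Corollary~2.6 and Theorem~2.15]{bodor}. By \cite[Theorem~1.3]{bop}, its existence is equivalent to the statement about pp-powers quoted in \cite{ktv}. The theorem is available in ZF, since we may apply it in $L$, which contains a copy of $\fD$ together with all of its polymorphisms.

\subsection{Compactness principles}
Rorabaugh, Tardif and Wehlau \cite{rtw} compared the strength of $K_\fD$ with the complexity of the CSP, and proved the equivalence with UL for a number of hard templates. Since \cite{ktv}, the principles provable in ZF have been characterized by Tardif \cite{tardif} and by Li, Shah, Snodgrass, Thornton and Zhou \cite{lsstz}, who also separate several of the easy principles. Bodor \cite{bodor} has extended the hard direction to promise problems, using minion homomorphisms and a weakening of them.

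\subsection{Hard problems}
We apply $K_\fD$ to a reduced power of $\fD$. A solution attaches a polymorphism to each finite partition of the index set, and $\xi$ selects one of the parts. The selected sets form an ultrafilter. Reduced powers are used for this purpose in \cite{rtw} and, for $K_3$, in the sketch of L\"auchli's theorem in \cite{ktv}. Our only change is to apply $\xi$ to the solution directly.

\subsection{Easy problems}
From \cite{ktv} we keep the cycles of prime length and the idea of averaging with cyclic polymorphisms. We add a set $A$ of Cohen reals, with a labeling $t$ of $A$ by the vertices of these cycles. The model $N$ remembers $t$ only up to rotation, which prevents it from $3$-coloring the cycles. A finitely solvable instance in $N$ is then solved in two steps.

First, for any template, there is a solution definable from $t$ and the parameters of the instance (Proposition~\ref{p:definable}). This is a version of the theorem of Halpern and L\'evy \cite{hl} that UL holds in Cohen's model, and we prove it in full. Second, if $(*)_\fD$ holds, then a shift-invariant average of periodic sequences (Lemma~\ref{l:mean}) removes the dependence on $t$.

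The first step combines Halpern's maximality argument \cite{halpern} with the idea of Harrington's proof of the Halpern--L\"auchli theorem, in which tuples of Cohen reals are colored according to conditions that decide a value. For that method see Lambie-Hanson and Zucker \cite{lz} and Stefanovi\'c \cite{stefanovic}; Ransom \cite{ransom} applies it to UL in symmetric extensions. The usual argument makes the conditions compatible through the Erd\H{o}s--Rado theorem and $\Delta$-systems. We take all of them from a single generic and record only how many digits they mention, so the pigeonhole principle suffices. Another short route to models of UL, which relies on forcings that preserve an ultrafilter, is due to Zapletal \cite{zapletal}.

\section{Hard problems yield ultrafilters}\label{s:hard}

In this section we work in ZF and prove all of Theorem~\ref{t:main} except \eqref{c:easy}.

\begin{theorem}\label{t:hard}
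UL implies $K_\fD$. If $(*)_\fD$ fails, then $K_\fD$ implies UL.
\end{theorem}

\begin{proof}
The first statement is standard. Let $\fX$ be finitely solvable, and consider the set of all solutions $f$ of its finite substructures. Its subsets $\{f:x\in\dom f\}$, for $x\in X$, have the finite intersection property, so they lie in an ultrafilter $\fU$. Let $h(x)$ be the unique $d$ with $\{f:f(x)=d\}\in\fU$. On each finite set $h$ agrees with some $f$, so $h$ is a solution.

For the second, let $\fF$ be a proper filter on a set $S$. The reduced power $\fD^S/\fF$ consists of the classes $[g]$ of maps $g:S\to D$ modulo agreement on a member of $\fF$, and a relation holds in it when it holds pointwise on a member of $\fF$. This instance is finitely solvable. Indeed, choose representatives of finitely many classes, and evaluate them at a point common to the finitely many members of $\fF$ that witness their relations. By $K_\fD$, there is a solution $h$.

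Each map $f:S\to n$ gives an $n$-ary polymorphism $h_f(x)=h([x\circ f])$, and $h_{\pi\circ f}=(h_f)^\pi$ for $\pi:n\to m$. Put $\lambda(f)=\xi(h_f)$, with $\xi$ from Theorem~\ref{t:algebra}. Then
\begin{equation}\label{e:lambda}
\lambda(\pi\circ f)=\pi(\lambda(f)).
\end{equation}
For $Z\subseteq S$ let $\nu(Z)=\lambda(1_Z)$, where $1_Z:S\to2$ is the indicator function. Given $Z,Z'\subseteq S$, let $f=(1_Z,1_{Z'})$, identifying $2\times2$ with $4$. Applying \eqref{e:lambda} to the two projections gives $\lambda(f)=(\nu(Z),\nu(Z'))$. Applying it to an arbitrary $\pi:2\times2\to2$ now shows that $\nu$ preserves all Boolean operations. Hence $\{Z:\nu(Z)=1\}$ is an ultrafilter. It contains $\fF$, because $h_{1_Z}=h_{1_S}$ for $Z\in\fF$.
\end{proof}

\section{Easy problems do not}\label{s:easy}

\subsection{Two combinatorial lemmas}
Both lemmas are proved in ZFC. Let $\fQ$ be the substructure of $\fD^\Z$ formed by the sequences that have a period which is a (possibly empty) product of distinct primes greater than $|D|$.

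\begin{lemma}\label{l:mean}
If $(*)_\fD$ holds, then there is a shift-invariant homomorphism $\mu:\fQ\to\fD$.
\end{lemma}

\begin{proof}
We use a well-known composition. If $\phi$ and $\psi$ are cyclic polymorphisms of arities $a$ and $b$, then
\[
\phi(y_0,\dots,y_{a-1}),\quad\text{where } y_i=\psi(x_i,x_{i+a},\dots,x_{i+(b-1)a}),
\]
is a cyclic polymorphism of arity $ab$, since rotating the $x_j$ rotates the $y_i$. So there is a cyclic polymorphism $\phi_n$ whose arity $\ell_n$ is the product of the first $n$ primes greater than $|D|$. Let $\mu(u)$ be the limit of $\phi_n(u(0),\dots,u(\ell_n-1))$ along a fixed nonprincipal ultrafilter on $\N$. Then $\mu$ is a homomorphism. It is shift-invariant, because each $u\in Q$ has period $\ell_n$ for all large $n$.
\end{proof}

The second lemma is a folklore polarized partition relation. A \emph{grid of side $w$} is a product $B_1\times\dots\times B_r$ of sets of size $w$.

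\begin{lemma}\label{l:grid}
Suppose that $|U_i|\geq\aleph_i$ for $1\leq i\leq r$, and that $U_1\times\dots\times U_r$ is colored with countably many colors. Then one color class contains grids of every finite side.
\end{lemma}

\begin{proof}
It suffices to show that, whichever positive integers $w(c)$ are assigned to the colors $c$, some color $c$ contains a grid of side $w(c)$. We may assume that $|U_i|=\aleph_i$. Use induction on $r$, the case $r=0$ being trivial. For each $u\in U_r$ the inductive hypothesis gives a color $c$ and a grid $B\subseteq U_1\times\dots\times U_{r-1}$ of side $w(c)$ such that $B\times\{u\}$ has color $c$. There are at most $\aleph_{r-1}$ pairs $(c,B)$, so one pair serves infinitely many $u$. Take $w(c)$ of these as the last factor.
\end{proof}

\subsection{The model}
Following the usual convention for relative consistency proofs, we force over a countable transitive model $M$ of $\mathrm{ZFC}+V=L$. Let
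\[
Y=\{(p,j): p\text{ is prime},\ j\in\Z/p\Z\},
\]
and let $\Z$ act on $Y$ by $(p,j)+k=(p,j+k)$. In $M$, put $I=Y\times\aleph_\omega$, and force with the finite partial functions from $I\times\N$ to $2$. We regard the generic as a map $G:I\to2^\N$, which is injective by genericity. From now on we work in $W=M[G]$, a model of ZFC.

Let $A$ be the range of $G$. Define the \emph{labeling} $t=t_G:A\to Y$ by $t(G(y,\alpha))=y$. Write $t+k$ for the map $a\mapsto t(a)+k$, and put
\[
T=\{t+k:k\in\Z\}.
\]
A \emph{cell} is a set $\{b\in A:t(b)=y,\ v\subseteq b\}$, where $y\in Y$ and $v$ is a finite binary string. For $a\in A$, let $[a]_n$ be the cell given by $t(a)$ and $a\res n$. We need two basic facts about this forcing.
\begin{itemize}
\item Every cell has size $\aleph_\omega$. Indeed, cardinals are preserved, and by density each infinite subset of $\{y\}\times\aleph_\omega$ in $M$ contains the index of a real extending $v$.
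\item If $\pi\in M$ is a permutation of $I$, for instance one that moves finitely many points, then $G\circ\pi$ is generic and $M[G\circ\pi]=W$.
\end{itemize}

\emph{Definable} will always mean definable in $W$ with ordinal parameters allowed. Thus all elements of $M=L^W$ are definable. Let $N$ be the class of sets that are hereditarily definable from $T$ and finitely many elements of $A$. Recall from \cite[Chapter~13]{jech} that $N=\mathrm{HOD}(A\cup\{T\})$ is a transitive model of ZF, and that the sets definable from a fixed parameter have a well-ordering definable from that parameter.

Tuples from $A$ are finite and have no repetitions. For such a tuple $\bar a$, let $m(\bar a)$ be the product of the distinct primes that occur in its labels. Then $t+k$ and $t$ agree on $\bar a$ exactly when $m(\bar a)$ divides $k$. The next statement is the usual continuity lemma for Cohen's model \cite{hl}, with rotations added.

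\begin{lemma}\label{l:symmetry}
Suppose that $\varphi(t,\bar a)$ holds, where $\bar a$ is a tuple from $A$ and the formula $\varphi$ may have parameters from $M$. Then:
\begin{enumerate}
\item[(a)] $\varphi(t+k,\bar a)$ holds whenever $m(\bar a)$ divides $k$;
\item[(b)] for all large $n$, $\varphi(t,\bar b)$ holds for every $\bar b\in\prod_i[a_i]_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar a=G(\bar\iota)$, and take a condition $q\subseteq G$ that forces $\varphi(t_{\dot G},\dot G(\bar\iota))$. Let $n$ be so large that $\dom q\subseteq I\times n$ and the strings $a_i\res n$ are distinct. Both claims follow once we prove $\varphi(t+k,\bar b)$ for all $k$ and $\bar b$ such that $b_i\res n=a_i\res n$ and $t(b_i)+k=t(a_i)$ for every $i$.

The generic $(y,\alpha)\mapsto G(y-k,\alpha)$ has labeling $t+k$. Permute finitely many of its indices, within the sets $\{y\}\times\aleph_\omega$, so that $\bar b$ sits at $\bar\iota$ and every other index mentioned by $q$ carries a real that agrees with $q$. This is possible since cells are infinite. The resulting generic extends $q$, generates $W$, and still has labeling $t+k$. Hence $\varphi(t+k,\bar b)$ holds.
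\end{proof}

Replacing $t$ by $t+k$ does not change $T$. So in (a) the formula may also mention any set definable from $T$ and $\bar a$, and that set stays fixed.

\begin{proposition}\label{p:fails}
$K_{K_3}$ fails in $N$.
\end{proposition}

\begin{proof}
Join $t^{-1}(y)$ to $t^{-1}(y+1)$ for each $y\in Y$. All members of $T$ yield the same graph, and each vertex is definable from $T$ and any one of its elements, so the graph is in $N$. Its degrees are at most $2$, so its finite subgraphs are $3$-colorable.

Let $c$ be a map from its vertices to $3$, definable from $T$ and a tuple $\bar s$. Choose a prime $p\nmid m(\bar s)$ and a multiple $k$ of $m(\bar s)$ with $k\equiv1\pmod p$, and let $y=(p,0)$. By Lemma~\ref{l:symmetry}(a), $c$ takes the same value at $t^{-1}(y)$ and at its neighbor $(t+k)^{-1}(y)=t^{-1}(y-1)$. So $c$ is not a proper coloring.
\end{proof}

\subsection{Definable solutions}
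The next proposition holds for every finite template.

\begin{proposition}\label{p:definable}
Let $\fD\in M$ be a finite structure, and let $\fX\in N$ be a finitely solvable instance of $\fD$ that is definable from $t$ and a tuple $\bar s$ from $A$. Then $\fX$ has a solution definable from $t$ and $\bar s$.
\end{proposition}

\begin{proof}
In this proof, $t$ and $\bar s$ are allowed as parameters in all definitions. Since $W$ satisfies ZFC, the solutions of $\fX$ form a nonempty compact subspace of $D^X$. Go through its definable closed subsets in their definable well-ordering, and keep a set if it meets the intersection of those kept before it. By compactness, the intersection $H$ of all the kept sets is nonempty. It is closed and definable, and
\begin{equation}\label{e:minimal}
\text{every definable closed set of solutions that meets $H$ contains $H$.}
\end{equation}
It suffices to show that $H$ has only one element.

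Call $x\in X$ \emph{undecided} if two members of $H$ differ at $x$, and suppose that such an $x$ exists. As $x\in N$, we can write $x=F(\bar a)$, where $F$ is a definable partial function from some $A^r$ to $X$, and $\bar a$ is a tuple disjoint from $\bar s$. Apply Lemma~\ref{l:symmetry}(b) to the concatenation of $\bar s$ and $\bar a$. We get cells $U_1,\dots,U_r$, disjoint from each other and from $\bar s$, such that $F(\bar b)$ is defined and undecided for all $\bar b\in\prod_iU_i$.

Fix $h\in H$ and a name $\dot h$ for it. Let $\dot H$ and $\dot F$ name the sets obtained by applying the definitions of $H$ and $F$ to $t_{\dot G}$ and to the values of $\dot G$ at the indices of $\bar s$. For each $\bar b=G(\bar\iota)\in\prod_iU_i$, put $d=h(F(\bar b))$ and choose a condition $q_{\bar b}\subseteq G$ such that
\begin{equation}\label{e:forces}
q_{\bar b}\Vdash\ \dot h\in\dot H\ \text{ and }\ \dot h\bigl(\dot F(\dot G(\bar\iota))\bigr)=d.
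\end{equation}
Choose $n$ so large that $\dom q_{\bar b}\subseteq I\times n$ and each $V_i=[b_i]_n$ is contained in $U_i$. Give $\bar b$ the color $(d,n,V_1,\dots,V_r)$. There are countably many colors, so by Lemma~\ref{l:grid} we can fix a color $(d,n,V_1,\dots,V_r)$ that contains grids of every finite side.

We claim that for all nonempty finite sets $C_i\subseteq V_i$, some member of $H$ is constantly $d$ on $F[\prod_iC_i]$. Take a product $\prod_iB_i$ of the fixed color with $|B_i|=|C_i|$, and note that $B_i\subseteq V_i$. Let $\sigma$ be a permutation of $A$ that permutes each set $B_i\cup C_i$, carries $B_i$ onto $C_i$, and fixes all other points. Then $G'=\sigma\circ G$ arises from $G$ by permuting finitely many indices, so it is generic and generates $W$. Since $\sigma$ preserves labels and fixes $\bar s$, we have $\dot H^{G'}=H$ and $\dot F^{G'}=F$. Since $\sigma$ preserves the first $n$ digits of every real, $G'$ extends $q_{\bar b}$ for all $\bar b\in\prod_iB_i$. By \eqref{e:forces}, the map $\dot h^{G'}$ belongs to $H$ and has value $d$ at $F(\sigma\bar b)$ for all these $\bar b$. This proves the claim.

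By compactness, some member of $H$ is constantly $d$ on $F[\prod_iV_i]$. This is a definable closed condition, so by \eqref{e:minimal} all members of $H$ satisfy it. But the points of the nonempty set $F[\prod_iV_i]$ are undecided, a contradiction.
\end{proof}

\subsection{Averaging}
It remains to trade the parameter $t$ for $T$.

\begin{proposition}\label{p:holds}
If $(*)_\fD$ holds, then $K_\fD$ holds in $N$.
\end{proposition}

\begin{proof}
Passing to an isomorphic copy, we may assume that $\fD\in M$. Periodic sequences are given by finite data, so $\fQ$ is the same in $M$ and in $W$. Apply Lemma~\ref{l:mean} in $M$ to obtain $\mu\in M$.

Let $\fX$ be a finitely solvable instance in $N$. It is finitely solvable in $W$ too, since finite subsets of $N$ belong to $N$. It is definable from $T$ and a tuple $\bar s$, which we enlarge so that $m=m(\bar s)$ is divisible by all primes up to $|D|$. Proposition~\ref{p:definable} gives a solution $h_t$ defined from $t$ and $\bar s$. By Lemma~\ref{l:symmetry}(a), for each $k\in\Z$ the same definition with $t+km$ in place of $t$ gives a solution $h_{t+km}$ of $\fX$. Therefore the formula
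\[
u_x(k)=h_{t+km}(x)
\]
defines a homomorphism $x\mapsto u_x$ from $\fX$ to $\fD^\Z$.

Its values lie in $\fQ$. Indeed, each $x\in X$ is definable from $T$ and a tuple $\bar a$ extending $\bar s$, and $\ell=m(\bar a)/m$ is a product of distinct primes greater than $|D|$. By Lemma~\ref{l:symmetry}(a), a true statement $h_{t+km}(x)=d$ stays true when $t$ is replaced by $t+\ell m$. Thus $u_x$ has period $\ell$.

So $g(x)=\mu(u_x)$ is a solution of $\fX$. Starting the construction from some $t+km$ in place of $t$ only shifts the sequences $u_x$, and hence produces the same $g$. The labelings $t+km$ are exactly the members of $T$ that give $\bar s$ the labels $t(\bar s)$, and this finite list of labels lies in $M$. Hence $g$ is definable from $T$ and $\bar s$. As $g\subseteq X\times D\subseteq N$, we conclude that $g\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:hard}, only \eqref{c:easy} remains. The condition $(*)_\fD$ is absolute between $N$ and $W$. If it holds, then $N\models K_\fD$ by Proposition~\ref{p:holds}. Proposition~\ref{p:fails} and Theorem~\ref{t:hard}, applied in $N$, show that UL fails in $N$, and hence that $K_\fD$ fails there whenever $(*)_\fD$ does.
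\end{proof}

\section{Open problems}\label{s:open}

Choice for countable families of finite sets fails in $N$, since choosing a vertex from each cycle would $3$-color the graph of Proposition~\ref{p:fails}. Our model therefore does not answer the following question of \cite{ktv}.

\begin{problem}
Can the model in Theorem~\ref{t:main}\eqref{c:easy} also satisfy the Axiom of Dependent Choices?
\end{problem}

\section*{Appendix}

We explain why the ZF model of \cite[Section~4.2]{ktv} had to be replaced. The argument there takes a cluster point of a sequence of names $\dot h_n$ and claims that it is invariant. It uses that the equivalence $\dot x\in\gamma\cdot\dot h_n\iff\gamma^{-1}\cdot\dot x\in\dot h_n$ is forced by a condition fixed by $\gamma$. However, the Boolean values of the two sides differ by an application of $\gamma$, and they need not agree below such a condition. The results of \cite{ktv} on hard problems and on models with atoms are not affected.

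Call that model $N_0$. For each prime $p$, the group $\Gamma_p=\bigoplus_{\N}\Z/p\Z$ acts freely on a countable set $J_p$. The conditions are the finite partial functions from $\bigsqcup_pJ_p$ to $2$, and a name is symmetric if it is fixed by $\Gamma_p$ for all large $p$. If $z_p\in2^{J_p}$ is the restriction of the generic, then the sequence of orbits $(\Gamma_pz_p)_p$ is in $N_0$. The majority operations witness $(*)_{K_2}$, but we now show that $K_{K_2}$ fails in $N_0$. The construction imitates the graph $\mathbb{G}_0$ of Kechris, Solecki and Todorcevic.

Work in the ground model, fix $p$, and list the conditions on $J_p$ as $q_0,q_1,\dots$. By freeness, there are distinct standard generators $\delta_0,\delta_1,\dots$ of $\Gamma_p$ such that $q_k$ and $\delta_k^{-1}q_k$ have disjoint domains. Let $\Lambda_k$ be the finite group generated by $\delta_0,\dots,\delta_k$. Extend $q_k\cup\delta_k^{-1}q_k$ to a condition $r_k$ by writing a single $1$, and otherwise zeros, on an unused $\Lambda_k$-orbit in $J_p$. Then
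\begin{equation}\label{e:rigid}\tag{$\star$}
z\supseteq r_k\ \text{ and }\ \lambda\in\Lambda_k\setminus\{1\}\quad\Longrightarrow\quad\lambda z\not\supseteq r_k.
\end{equation}
Join $z\in 2^{J_p}$ to $\delta_kz$ by an edge of \emph{type $k$} whenever $z\supseteq r_k$. A cycle with largest type $k$ would lie in one $\Lambda_k$-orbit, so by \eqref{e:rigid} it would have just one edge $\{z,\delta_kz\}$ of type $k$. The rest of the cycle would give $\delta_kz=\lambda z$ with $\lambda\in\langle\delta_j:j<k\rangle$, contrary to \eqref{e:rigid}. So the union over $p$ of these graphs, restricted to the orbits $\Gamma_pz_p$, is a forest in $N_0$. Its finite subgraphs are $2$-colorable.

Suppose that $q$ forces a symmetric name $\dot c$ to be a proper $2$-coloring of this forest. Take $p$ such that $\Gamma_p$ fixes $\dot c$, and extend $q$ to a condition $q'$ that decides $\dot c(\dot z_p)$. The part of $q'$ on $J_p$ is some $q_k$. If a generic $G$ extends $q'\cup r_k$, then both $G$ and $\delta_kG$ extend $q'$, and they interpret $\dot c$ in the same way. Hence the adjacent vertices $z_p$ and $\delta_kz_p$ receive the same color, a contradiction.

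\end{document}
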